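# TANGENTS TO SUBSOLUTIONS OF CONVEX SUBEQUATIONS

Claude

*Autonomous unpublished manuscript*

## HOMOGENEITY, UNIQUENESS AND HOPF FIBRATIONS

### ABSTRACT

Let $F$ be a convex cone subequation on $\mathbf R^n$, of Riesz characteristic $p$, invariant under a group acting transitively on the sphere. We settle the three uniqueness questions of Harvey and Lawson for every such $F$. Tangents to $F$-subharmonic functions are always homogeneous. They are unique if $p\ne2$, while for $p=2$ uniqueness is equivalent to strong uniqueness. Strong uniqueness fails exactly when some non-spherical ellipsoidal Riesz kernel is $F$-subharmonic. For $p>1$ this forces a Hopf fibration, so it never happens when $p>8$.

In the geometric cases we list all exceptions to strong uniqueness, and we remove the symmetry hypothesis from the Homogeneity Theorem. For $p>2$ the sets of high density are shown to be locally finite unions of affine subspaces. This includes a quaternionic analogue of Siu's theorem. Examples show that, for general $F$, homogeneity can fail if either convexity or symmetry is dropped.

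### TABLE OF CONTENTS

1. Introduction.
2. The Homogeneity and Uniqueness Theorems.
3. The Strong Uniqueness Theorem.
4. The Geometric Cases.
5. The Sets of High Density.

Appendix A. Examples with Inhomogeneous Tangents.

## 1. Introduction.

Harvey and Lawson [HL₁], [HL₂] developed a theory of tangents to subsolutions of degenerate elliptic equations, modelled on Kiselman's work [K] on plurisubharmonic functions. We begin with their setting.

A *cone subequation* is a non-empty closed cone $F\subsetneq{\rm Sym}^2(\mathbf R^n)$, $n\ge2$, with $F+\mathcal P\subset F$, where $\mathcal P=\{A\ge0\}$. Its viscosity subsolutions are called *$F$-subharmonic*; we exclude the function $-\infty$. The subequation is *ST-invariant* if it is preserved by a compact group $G\subset{\rm O}(n)$ which is transitive on $S^{n-1}$. Its *Riesz characteristic* is then
$$p=\sup\{q: I-qP_\sigma\in F\},$$
where $P_\sigma$ is orthogonal projection onto the span of a unit vector $\sigma$. The *Riesz kernel* is
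$$K_p(r)=r^{2-p}\ \ (1\le p<2),\qquad K_2(r)=\log r,\qquad K_p(r)=-r^{2-p}\ \ (p>2),$$
and $K_p(x)$ means $K_p(|x|)$.

Put $M(u,r)=\sup_{|x|\le r}u$. The *tangents* to $u$ at $0$ are the cluster points in $L^1_{\rm loc}(\mathbf R^n)$, as $r\downarrow0$, of
$$u_r(x)=r^{p-2}u(rx)\quad(p\ne2),\qquad u_r(x)=u(rx)-M(u,r)\quad(p=2).\tag{1.1}$$
When $p<2$ one first subtracts $u(0)$. The *density* is $\Theta(u,0)=\lim_{r\downarrow0}M(u,r)/K_p(r)$, and we set $E_c(u)=\{x:\Theta(u,x)\ge c\}$.

**Definition 1.1** ([HL₁]). The subequation $F$ has **homogeneity of tangents** if every tangent $U$ satisfies $U_r=U$ for all $r>0$. It has **uniqueness** if each $u$ has only one tangent, and **strong uniqueness** if that tangent is always $\Theta(u,0)K_p$.

Two classes have been understood so far. In [HL₁] strong uniqueness is proved for convex ${\rm O}(n)$-invariant subequations and their complex and quaternionic analogues, apart from the three Monge–Ampère cones. The paper [HL₂] treats the *geometric* subequations
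$$F(\mathbb G)=\{A:{\rm tr}(A|_W)\ge0\ \text{ for all }W\in\mathbb G\},$$
where $\mathbb G$ is a compact ST-invariant set of $p$-planes. It proves homogeneity, and uniqueness for $p>2$. It also proves strong uniqueness when $\mathbb G$ has the *transitivity property*: any two vectors are joined by a chain of $\mathbb G$-planes in which consecutive planes meet non-trivially. This property is verified there for most sets invariant under ${\rm SU}(m)$, ${\rm Sp}(m)$ or ${\rm Sp}(m)\cdot{\rm Sp}(1)$. In Chu's later work [C] on singular sets for general convex $F$, homogeneity and uniqueness appear as hypotheses. For solutions of uniformly elliptic equations, as opposed to subsolutions, see [AS].

**Unless stated otherwise, $F$ is an arbitrary convex ST-invariant cone subequation, and $p$ is its Riesz characteristic.**

**THE HOMOGENEITY THEOREM.** *Homogeneity of tangents holds for $F$.*

**THE UNIQUENESS THEOREM.** *If $p\ne2$, uniqueness of tangents holds for $F$. If $p=2$, it holds if and only if strong uniqueness holds.*

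**Definition 1.2.** Identify $\mathbf R^n$ isometrically with $\mathbf K^m$, where either $\mathbf K=\mathbf C,\mathbf H$ and $m\ge2$, or $\mathbf K^m=\mathbf O^2$. The $\mathbf K$-lines through $0$ cut $S^{n-1}$ into great spheres. Any decomposition obtained in this way is called a **Hopf fibration**. Scalars act on the right, and the lines in $\mathbf K^2$ are $\mathbf K\times\{0\}$ and the sets $\{(az,z):z\in\mathbf K\}$, $a\in\mathbf K$.

For a function $h$ on the sphere put $\hat h(x)=|x|^{2-p}h(x/|x|)$.

**THE STRONG UNIQUENESS THEOREM.** *Strong uniqueness fails for $F$ if and only if $K_p(Ax)$ is $F$-subharmonic for some positive definite $A$ which is not a multiple of $I$. In algebraic terms, this condition on $A$ reads*
$$A(I-pP_\sigma)A\in F\qquad\text{for all }\sigma\in S^{n-1}.\tag{1.2}$$
*If it fails and $p>1$, there is a $G$-invariant Hopf fibration, with $p\le\dim_{\mathbf R}\mathbf K$, such that:*

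(a) *every tangent is constant on the fibres;*

(b) *if $h$ is smooth, constant on the fibres and $C^2$-small, then $K_p+\hat h$ is a tangent (up to an additive constant if $p=2$).*

Let $d(n)$ be the largest value of $\dim_{\mathbf R}\mathbf K$ available in $\mathbf R^n$. Thus $d(16)=8$, $d(n)=4$ for the other multiples of $4$ with $n\ge8$, and $d(n)=2$ for the other even $n\ge4$. Put $d(n)=1$ in the remaining cases.

**Corollary 1.3.** *Let $1\le p\le n$. Strong uniqueness holds for every convex ST-invariant cone subequation of characteristic $p$ on $\mathbf R^n$ if and only if $p>d(n)$.*

The next result completes the Principal Strong Uniqueness Theorem of [HL₂].

**THE CLASSIFICATION THEOREM.** *Let $\mathbb G$ be a non-empty compact ST-invariant set of $p$-planes, $p\ge2$. The following are equivalent.*

(i) *Strong uniqueness holds for $F(\mathbb G)$.*

(ii) *$\mathbb G$ has the transitivity property.*

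(iii) *$E_c(u)$ is discrete for every $F(\mathbb G)$-subharmonic $u$ and every $c>0$.*

(iv) *$\mathbb G$ is not congruent to any of the following:*

- *the set of complex lines in $\mathbf C^m$, $m\ge2$;*
- *the set $\{{\rm span}(x,xa):x\ne0,\ a\in Z\}$ in $\mathbf H^m$, $m\ge2$, where $Z$ is a closed set of unit imaginary quaternions;*
- *the set of all $p$-planes contained in quaternion lines of $\mathbf H^m$, where $m\ge2$ and $p=3$ or $4$;*
- *the set of all $p$-planes contained in octonion lines of $\mathbf O^2$, where $2\le p\le8$.*

Symmetry is in fact unnecessary for geometric homogeneity. Theorem 4.1 shows that, for an arbitrary compact $\mathbb G$, homogeneity holds exactly when the $\mathbb G$-planes cover $\mathbf R^n$. For general $F$, however, neither symmetry nor convexity can be omitted (Appendix A).

Harvey and Lawson deduce the discreteness of $E_c$ from strong uniqueness. When $p>2$ we describe $E_c$ with no such assumption.

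**THE STRUCTURE THEOREM.** *Suppose $p>2$ and $c>0$. Let $U$ be the tangent to an $F$-subharmonic function $u$ at $x_0$. Then $E_c(U)$ is a finite union of linear subspaces, and*
$$E_c(u)=x_0+E_c(U)\quad\text{near }x_0 .$$
*Each non-zero subspace in this union is a union of lines of the Hopf fibration above. In particular, for a quaternionic plurisubharmonic function, $E_c$ is a locally finite union of quaternionic affine subspaces.*

This is a counterpart of Siu's analyticity theorem [S]. We do not determine $E_c$ when $p=2$ and $\mathbf K=\mathbf H$ or $\mathbf O$.

## 2. The Homogeneity and Uniqueness Theorems.

We use the following known facts. Write $\langle A,B\rangle={\rm tr}(AB)$, and let $F^\circ$ be the cone of all $B$ with $\langle A,B\rangle\ge0$ for every $A\in F$.

**(F1)** ([HL₃], [HL₁, Thm. 9.5].) Let $F$ be any convex cone subequation such that $F^\circ$ contains some $B_0>0$. Then $u$ is $F$-subharmonic if and only if it is classically subharmonic for the operator $\langle B_0,D^2\rangle$ and satisfies $\langle B,D^2u\rangle\ge0$, as a distribution, for all $B\in F^\circ$. In the ST-invariant case one may take $B_0=I$.

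In particular, the class is closed under sums, maxima, averages and $L^1_{\rm loc}$-limits. Each member is a decreasing limit of mollifications and satisfies $u(x)={\rm ess}\limsup_{y\to x}u(y)$.

**(F2)** ([Hö, Thm. 4.1.9].) A sequence of subharmonic functions on a domain which is locally bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$. If $u_j\to U$ in $L^1_{\rm loc}$, then $\limsup_j\sup_Cu_j\le\sup_CU$ for compact $C$.

**(F3)** ([HL₁, Thm. 1.4].) The maximum $M(u,r)$, the spherical mean $S(u,r)$ and the volume mean $V(u,r)$ are convex functions of $K_p(r)$. Their limiting slopes as $r\downarrow0$ are the densities $\Theta^M=\Theta$, $\Theta^S$ and $\Theta^V$.

**(F4)** ([HL₁, Thms. 1.1, 1.6, 1.10].) Each sequence $r_j\downarrow0$ has a subsequence along which $u_{r_j}$ converges to an entire $F$-subharmonic function $U$. For $p\ne2$ one has $\Psi(U,r)=\Theta^\Psi K_p(r)$ for $\Psi=M,S,V$. For $p=2$ one has $M(U,r)=\Theta\log r$ and $S(U,r)=\Theta\log r+S(U,1)$. If $p<2$, then $u$ is continuous.

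We shall also extend functions across the origin. Suppose $u$ is $F$-subharmonic off $0$, and either tends to $-\infty$ at $0$ or is comparable to $|x|^{2-p}$ with $p<2$. Extended by its limit, $u$ has no test function at $0$, so it is $F$-subharmonic there as well.

Set
$$\mathcal B=\{B\in F^\circ:{\rm tr}\,B=p\},\qquad \mathcal B_\sigma=\{B\in\mathcal B:B\sigma=\sigma\}.$$
The set $\mathcal B$ is compact, $G$-invariant and contained in $\mathcal P$. We have $\langle I-qP_\sigma,B\rangle=p-q\langle B\sigma,\sigma\rangle$, so the definition of $p$ gives $\max_{\mathcal B}\langle B\sigma,\sigma\rangle=1$ for each $\sigma$. Therefore
$$0\le B\le I\ \text{ for all }B\in\mathcal B,\qquad\text{and}\qquad\mathcal B_\sigma\ne\emptyset.\tag{2.1}$$
Note that $D^2K_p$ at $\sigma$ is a positive multiple of $I-pP_\sigma$. If $p=1$, then $\mathcal B_\sigma=\{P_\sigma\}$ and $F=\mathcal P$.

The idea is to turn one element of $\mathcal B_\sigma$ into a left-invariant operator on $G$. Fix $\sigma$ and $B\in\mathcal B_\sigma$, and write
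$$B=P_\sigma+\sum_i v_i\otimes v_i,\qquad v_i\perp\sigma,\qquad\sum_i|v_i|^2=p-1 .$$
By transitivity there are $X_i$ in the Lie algebra $\mathfrak g$ with $X_i\sigma=v_i$. The $\sigma$-component of $\sum X_i^2\sigma$ is $-(p-1)$. Hence there is also $Y\in\mathfrak g$ with
$$\sum X_i^2\sigma+Y\sigma=-(p-1)\sigma .$$
Regard $X_i$ and $Y$ as left-invariant vector fields, and put
$$\mathcal L=\sum X_i^2+Y,\qquad \tilde u(t,k)=u(e^tk\sigma)\quad(t\in\mathbf R,\ k\in G).$$
Let $N$ be the closed subgroup generated by the one-parameter groups of the $X_i$ and $Y$. Integrals over $G$ refer to Haar probability measure.

**Lemma 2.1.** *If $u$ is $F$-subharmonic, then, as a distribution,*
$$\tilde u_{tt}+(p-2)\tilde u_t+\mathcal L\tilde u\ \ge\ 0.\tag{2.2}$$

**Proof.** By mollification we may assume $u$ is smooth. At $x=e^tk\sigma$ we have
$$\tilde u_t=\langle Du,x\rangle,\qquad\tilde u_{tt}=D^2u(x,x)+\tilde u_t,\qquad \mathcal L\tilde u=e^{2t}\sum D^2u(kv_i,kv_i)-(p-1)\tilde u_t .$$
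So the left side of (2.2) equals $e^{2t}\langle kBk^{-1},D^2u\rangle$, and $kBk^{-1}\in\mathcal B$. ∎

**THEOREM 2.2.** *Every tangent $U$ satisfies $U_r=U$ for all $r>0$. Moreover, if $g=U|_{S^{n-1}}$, then $k\mapsto g(k\sigma)$ is right $N$-invariant as an element of $L^1(G)$.*

**Proof.** For $u=U$, the left side of (2.2) is a non-negative measure. Its push-forward to the $t$-axis is $m''+(p-2)m'$, where $m(t)=S(U,e^t)$. This vanishes by (F4), so equality holds in (2.2).

Put $v(t,k)=U_{e^t}(k\sigma)$. This is $e^{(p-2)t}\tilde U$ if $p\neq2$, and $\tilde U-\Theta t$ if $p=2$. Hence
$$v_{tt}-(p-2)v_t+\mathcal Lv=0 .$$
By (F4), the supremum and the mean of $v(t,\cdot)$ are finite and independent of $t$. Thus $v(t,\cdot)$ is bounded in $L^1(G)$, uniformly for $t\in\mathbf R$.

Let $\rho$ be a finite-dimensional unitary representation of $G$, let $\eta$ be a vector in it, and set $w(t)=\int_Gv(t,k)\rho(k)^{-1}\eta\,dk$. Then $w$ is a bounded solution on $\mathbf R$ of the constant coefficient system
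$$w''-(p-2)w'+\Big(\sum\rho(X_i)^2+\rho(Y)\Big)w=0 .$$
It is therefore a finite sum of solutions $e^{\sqrt{-1}\,\xi t}w_\xi$ with $\xi$ real. Substitute one of these, pair with $w_\xi$, and take the real part. Since $\rho(X_i)$ and $\rho(Y)$ are skew-hermitian, we obtain
$$\xi^2|w_\xi|^2+\sum|\rho(X_i)w_\xi|^2=0 .$$
So $w$ is constant and $\rho(X_i)w=0$. The system then gives $\rho(Y)w=0$.

By the Peter–Weyl theorem, $v_t=X_iv=Yv=0$. This gives the $N$-invariance. It also gives $U_r=U$ almost everywhere, hence everywhere by (F1). ∎

The Homogeneity Theorem is proved. Thus $U=\hat g$ if $p\ne2$, and $U=\Theta K_2+\hat g$ if $p=2$.

**THEOREM 2.3.** *If $p\ne2$, tangents are unique.*

**Proof.** Let $\phi\ge0$ be a smooth right $N$-invariant function on $G$. The adjoint $\sum X_i^2-Y$ of $\mathcal L$ kills $\phi$. By (2.2), the function $m(t)=\int_G\tilde u(t,k)\phi(k)\,dk$ therefore satisfies $m''+(p-2)m'\ge0$. So $m$ agrees almost everywhere with a convex function of $s=K_p(e^t)$, with which we identify it.

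As $t\to-\infty$, either $s\to-\infty$ (if $p>2$), or $s\downarrow0$ and $m\to u(0)\int\phi=0$ (if $p<2$). In both cases convexity shows that $\lambda=\lim m/s$ exists in $[-\infty,\infty)$. Consequently
$$\int_G\widetilde{u_r}(t,k)\phi(k)\,dk=r^{p-2}m(t+\log r)\longrightarrow\lambda K_p(e^t)\qquad(r\downarrow0).$$
It follows that $\int_G g(k\sigma)\phi(k)\,dk$ has the same value for all tangents $\hat g$.

The difference of two such functions $g(k\sigma)$ is thus orthogonal to all smooth $N$-invariant functions. It is itself $N$-invariant by Theorem 2.2, so it is zero. ∎

The case $p=2$ is Proposition 3.5 below.

## 3. The Strong Uniqueness Theorem.

We first identify the smooth perturbations of the Riesz kernel. Put $R_\sigma=I-pP_\sigma$ and
$$\Lambda_\sigma=\{A:R_\sigma\pm\epsilon A\in F\text{ for some }\epsilon>0\}.$$
By convexity this is a linear space containing $R_\sigma$, and $\Lambda_{k\sigma}=k\Lambda_\sigma k^{-1}$ for $k\in G$. Hence there is $\epsilon_0>0$, independent of $\sigma$, such that $R_\sigma+A\in F$ whenever $A\in\Lambda_\sigma$ and $\|A\|\le\epsilon_0$. Define
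$$\mathcal A=\{h\in C^\infty(S^{n-1}):D^2_\sigma\hat h\in\Lambda_\sigma\text{ for all }\sigma\}.$$
This is a $G$-invariant linear space. It contains the constants and is closed in $C^\infty$ under $C^2$-limits. Moreover,
$$K_p+\hat h\text{ is }F\text{-subharmonic if }h\in\mathcal A\text{ is }C^2\text{-small}.\tag{3.1}$$
The function in (3.1) is its own tangent, up to an additive constant if $p=2$.

For a smooth probability density $\chi$ on $G$, write $\chi*g(\sigma)=\int_G\chi(k)g(k^{-1}\sigma)\,dk$. By transitivity this is smooth for every $g\in L^1(S^{n-1})$.

**Lemma 3.1.** *If $\theta\ge0$ and $\theta K_p+\hat g$ is $F$-subharmonic off $0$, then $\chi*g\in\mathcal A$.*

**Proof.** Put $h=\chi*g$. By averaging, $\theta K_p+\hat h$ is $F$-subharmonic off $0$. Fix $\sigma$, and consider the continuous map
$$A:G\to F,\qquad A(k)=D^2_\sigma\big(\theta K_p+\widehat{h\circ k}\big).$$
Its mean $\bar A$ is the Hessian of $\theta K_p+{\rm const}\cdot|x|^{2-p}$, so $\bar A=cR_\sigma$. Increasing $\theta$, we may assume $c>0$.

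Haar measure has full support, so $\bar A$ lies in the relative interior of the convex hull of $A(G)$. Thus $\bar A\pm\epsilon(A(1)-\bar A)\in F$ for small $\epsilon$. This says that $A(1)-\bar A\in\Lambda_\sigma$, and therefore $D^2_\sigma\hat h\in\Lambda_\sigma$. ∎

**Proposition 3.2.** *There is a $G$-equivariant smooth fibration $\pi:S^{n-1}\to G/\Gamma$ with connected fibres such that:*

(1) *$\mathcal A=\pi^*C^\infty(G/\Gamma)$;*

(2) *every tangent is constant on the fibres;*

(3) *the image of each $B\in\mathcal B_\sigma$ lies in $\mathbf R\sigma\oplus\ker d_\sigma\pi$.*

**Proof.** Write $x\sim y$ if $h(x)=h(y)$ for all $h\in\mathcal A$. This is a closed $G$-invariant equivalence relation. Fix $\sigma$, with stabilizer $H$. Then $\Gamma=\{k:k\sigma\sim\sigma\}$ is a closed subgroup containing $H$, and the equivalence classes are the fibres of $\pi:G/H\to G/\Gamma$.

Let $h_1,h_2\in\mathcal A$ and $h=\max(h_1,h_2)$. By (3.1), $K_p+\epsilon\hat h$ is $F$-subharmonic for small $\epsilon>0$. Lemma 3.1, with $\chi$ concentrating at the identity, puts $h$ in the uniform closure $\overline{\mathcal A}$. So $\overline{\mathcal A}$ is a closed vector lattice containing the constants. The lattice form of the Stone–Weierstrass theorem gives $\overline{\mathcal A}=\pi^*C(G/\Gamma)$.

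If $h\in\overline{\mathcal A}$ is smooth, then $\chi*h$ is a $C^2$-limit of elements of $\mathcal A$, and $h$ is a $C^2$-limit of such convolutions. Hence $h\in\mathcal A$, which proves (1).

Let $\Gamma'=\Gamma^0H$, where $\Gamma^0$ is the identity component. The map $G/\Gamma'\to G/\Gamma$ is a finite covering. A smooth function pulled back from $G/\Gamma'$ therefore agrees locally with functions pulled back from $G/\Gamma$. Membership in $\mathcal A$ is a local condition, so this function lies in $\mathcal A$. It follows that $\Gamma'=\Gamma$, and the fibres are connected.

If $g$ is the restriction of a tangent to the sphere, Lemma 3.1 shows that $g$ is an $L^1$-limit of pull-backs under $\pi$. So it is a pull-back almost everywhere. Since $\pi$ is a submersion and $g$ equals its essential upper limit at every point, (2) follows.

Finally, apply Theorem 2.2 to the tangents (3.1). It gives $d_\sigma h(v_i)=0$ for all $h\in\mathcal A$, and this is (3). ∎

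We now use the classification of transitive linear groups on spheres ([MS], [Bo]; see [Z] for the isotropy representations). Up to conjugacy, $G$ contains one of
$${\rm SO}(n),\quad {\rm G}_2,\quad{\rm Spin}(7),\quad{\rm SU}(m)\ (m\ge3),\quad{\rm Sp}(m)\ (m\ge1),\quad{\rm Spin}(9),\tag{3.2}$$
acting in the standard way on $\mathbf R^n,\mathbf R^7,\mathbf R^8,\mathbf C^m,\mathbf H^m,\mathbf O^2$. In each case the stabilizer $H$ of $\sigma$ is connected. In the first three cases it acts irreducibly on $\sigma^\perp$.

In the last three cases $\sigma^\perp=\mathcal V\oplus\mathcal H$, where $\mathcal H$ is the orthogonal complement of the $\mathbf K$-line through $\sigma$. Except for ${\rm Sp}(1)$, where $\mathcal H=0$, the summand $\mathcal H$ is irreducible and $\dim\mathcal H>\dim\mathcal V$. The summand $\mathcal V$ is irreducible for ${\rm SU}(m)$ and ${\rm Spin}(9)$.

The next lemma is a standard kind of consequence of this classification; compare [N] for fibrations by subspheres.

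**Lemma 3.3.** *A $G$-invariant foliation of $S^{n-1}$, whose leaves have dimension strictly between $0$ and $n-1$, is a Hopf fibration.*

**Proof.** We may take $G$ from (3.2). The tangent space $T$ of the leaf at $\sigma$ is $H$-invariant, which excludes the first three groups. For the others, either $T\subset\mathcal V$ or $T\supset\mathcal H\ne0$.

Suppose the latter. A great circle which starts orthogonal to a Hopf fibre stays orthogonal to the fibres, so it lies in a leaf. Every point of the Hopf fibre through $\sigma$ is joined by such a circle to a fixed unit vector in $\mathcal H$. Hence $T\supset\mathcal V$ as well, contrary to $\dim T<n-1$.

So $T\subset\mathcal V$. For ${\rm SU}(m)$ and ${\rm Spin}(9)$ this gives $T=\mathcal V$. For ${\rm Sp}(m)$, the tangent space of the leaf at any $x$ is $x\mathfrak t$, for a fixed subspace $\mathfrak t\subset{\rm Im}\,\mathbf H$. Integrability makes $\mathfrak t$ a Lie subalgebra, so it has dimension $1$ or $3$. These cases give a complex and a quaternionic Hopf fibration respectively. ∎

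**Proof of the Strong Uniqueness Theorem.** The Hessian of $K_p(Ax)$ is a positive multiple of $A(I-pP_y)A$, where $y=Ax/|Ax|$. This gives the reformulation (1.2). If $K_p(Ax)$ is $F$-subharmonic, it is its own tangent up to a constant. So strong uniqueness fails when $A$ is not scalar.

Conversely, suppose strong uniqueness fails. If $p=1$, then $F=\mathcal P$ and any $A$ will do. Let $p>1$. By (F4) some tangent is not radial, so by Proposition 3.2(2) the fibres of $\pi$ have dimension less than $n-1$. By (3) and (2.1) they have positive dimension. Lemma 3.3 shows that $\pi$ is a Hopf fibration.

Assertions (a) and (b) now follow from Proposition 3.2 and (3.1). Part (3) becomes
$$\text{each }B\in\mathcal B_\sigma\text{ has its image in the }\mathbf K\text{-line through }\sigma.\tag{3.3}$$
Together with (2.1), this gives $p\le\dim_{\mathbf R}\mathbf K$.

Write $x=(x_1,x')\in\mathbf K\times\mathbf K^{m-1}$ and $A_\delta x=(x_1,\delta x')$. The ratio $|x_1|/|x|$ is constant on each $\mathbf K$-line. Hence $K_p(A_\delta x)=K_p+\hat h_\delta$, where $h_\delta$ is constant on the fibres and tends to $0$ in $C^2$ as $\delta\to1$. By (3.1), $K_p(A_\delta x)$ is $F$-subharmonic for $\delta$ near $1$. ∎

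**Lemma 3.4.** *Fix a Hopf fibration. Suppose $F$ is defined by inequalities $\langle\,\cdot\,,B\rangle\ge0$, where each $B$ satisfies $0\le B\le I$, has trace $p$, and has its image in a $\mathbf K$-line. Then $K_p(A_\delta x)$ is $F$-subharmonic for all $\delta\ge0$.*

**Proof.** For $\delta>0$, the map $A=A_\delta$ is a similarity on each $\mathbf K$-line. So the eigenvalues of $ABA$ are proportional to those of $B$, and
$$\langle B,A(I-pP_y)A\rangle\ge{\rm tr}(ABA)-p\,\lambda_{\max}(ABA)\ge0 .$$
The case $\delta=0$ is a decreasing limit. ∎

**Proof of Corollary 1.3.** If $p>d(n)$, the theorem gives strong uniqueness. If $p=1$, take $F=\mathcal P$. If $1<p\le d=d(n)$, choose a Hopf fibration with lines $L_\sigma$ of dimension $d$. Define $F$ by the matrices
$$P_\sigma+\tfrac{p-1}{d-1}(P_{L_\sigma}-P_\sigma),\qquad \sigma\in S^{n-1}.$$
This $F$ is convex and ST-invariant, has characteristic $p$, and satisfies the hypothesis of Lemma 3.4. ∎

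The following completes the proof of the Uniqueness Theorem. For plurisubharmonic functions the non-uniqueness is due to Kiselman [K], and the construction is in the spirit of his.

**Proposition 3.5.** *If $p=2$ and strong uniqueness fails, then uniqueness fails.*

**Proof.** Take a non-scalar $A>0$ satisfying (1.2). Let $U_j=\log|x|$ for $j$ even and $U_j=\log|Ax|$ for $j$ odd. Put
$$a_j=1+1/j,\qquad t_j=-j^4,\qquad c_1=0,\qquad c_{j+1}=c_j+(a_j-a_{j+1})j^4,$$
and let $u=\sup_j(a_jU_j-c_j)$. Off the origin this is locally a finite maximum, and $u\le\log|x|+C$ on the unit ball. So $u$ is $F$-subharmonic.

The $j$-th term differs by a uniformly bounded amount from $\ell_j(\log|x|)$, where $\ell_j(t)=a_jt-c_j$. Also $\ell_{j+1}-\ell_j=(a_j-a_{j+1})(t_j-t)$. Let $s_j=(t_{j-1}+t_j)/2$. For each fixed $R$, it follows that $\ell_j-\sup_{i\ne j}\ell_i\to\infty$ uniformly on $|t-s_j|\le R$.

Hence, with $r_j=e^{s_j}$, we have $u_{r_j}=a_j(U_j-\max_{S^{n-1}}U_j)$ on annuli which exhaust $\mathbf R^n-\{0\}$. The even and odd subsequences give different tangents. ∎

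## 4. The Geometric Cases.

**Proof of the Classification Theorem.** Call $\mathbb G$ *exceptional* if, for some Hopf fibration, every $W\in\mathbb G$ lies in a $\mathbf K$-line.

Suppose $\mathbb G$ is exceptional. Then (ii) fails, because a chain cannot leave a line. By Lemma 3.4, (i) fails and $K_p(|x_1|)$ is $F(\mathbb G)$-subharmonic. This function has density $1$ along $\{x_1=0\}$, so (iii) fails too.

Suppose $\mathbb G$ is not exceptional. Since $P_W\in\mathcal B_\sigma$ for unit $\sigma\in W\in\mathbb G$, (3.3) shows that (i) holds. Then (iii) holds by [HL₁, Thm. 1.9], which says that strong uniqueness makes the sets $E_c$ discrete.

To prove (ii), take $G$ from (3.2). Being joined by a chain is a $G$-invariant equivalence relation on $S^{n-1}$. Its classes are path-connected and are not points. The elements of $G$ which carry $\sigma$ into its own class form a subgroup. This subgroup is path-connected, because $G\to S^{n-1}$ is a bundle with connected fibres. By Yamabe's theorem [Y], it is a connected Lie subgroup. So the classes are the leaves of an invariant foliation of positive dimension. If there were more than one class, Lemma 3.3 would make $\mathbb G$ exceptional. This proves (ii).

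It remains to list the exceptional sets. Those in (iv) are clearly exceptional. Conversely, if $\mathbb G$ is exceptional, then (i) fails, and by (3.3) the Hopf fibration may be taken $G$-invariant. It is then one of those found in the proof of Lemma 3.3.

- A complex fibration gives the set of complex lines.
- For the quaternionic fibration, a $2$-plane in a line has the form ${\rm span}(x,xa)$, a $3$-plane has the form $x\,{\rm Im}\,\mathbf H$, and a $4$-plane is $x\mathbf H$. Taking ${\rm Sp}(m)$-orbits gives the second and third families.
- The stabilizer in ${\rm Spin}(9)$ of an octonion line acts on that line through ${\rm SO}(8)$. This gives the fourth family. ∎

We now drop the symmetry hypothesis. Tangents are still defined by (1.1), with $p$ the dimension of the planes.

**THEOREM 4.1.** *Let $\mathbb G$ be any non-empty compact set of $p$-planes, $p\ge2$.*

(a) *Suppose the $\mathbb G$-planes cover $\mathbf R^n$. Then tangents exist, are homogeneous, and are constant on $W\cap S^{n-1}$ for each $W\in\mathbb G$. They are unique if $p\ge3$. In particular, the transitivity property alone implies strong uniqueness.*

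(b) *If the $\mathbb G$-planes do not cover $\mathbf R^n$, then homogeneity fails.*

**Proof.** (a) Some finite sum of projections $P_W$ is positive definite, so (F1) and (F2) apply. By mollification, $u|_W$ is subharmonic or $\equiv-\infty$. We may assume $u\le0$ on the unit ball.

Let $p\ge3$. Let $\Theta(W)\in[0,\infty]$ be the density of $u|_W$ at $0$, with $\Theta(W)=\infty$ if $u|_W\equiv-\infty$. Classical potential theory on $W$ gives
$$u\le\Theta(W)(1-|x|^{p-2})K_p\ \text{ on }W\cap\{0<|x|<1\}.\tag{4.1}$$
It also gives $(u|_W)_r\to\Theta(W)K_p$ in $L^1_{\rm loc}(W)$ when $\Theta(W)$ is finite. Some $\Theta(W)$ is finite, so by (F2) tangents exist.

Let $u_{r_j}\to U$. Passing to a subsequence converging almost everywhere, (4.1) gives $U(x)\le\Theta(W)K_p(x)$ for almost every $x\in\mathbf R^n$ and every $W\ni x$. On the other hand, $\limsup u_{r_j}\le U$ everywhere by (F2). Hence $U\ge\Theta(W)K_p$ almost everywhere on $W$, and so on all of $W-\{0\}$ by upper semi-continuity.

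Thus, for almost every $x$, we have $U(x)=\Theta(W)K_p(x)$ for any $W\ni x$. Since the planes cover $\mathbf R^n$, the tangent is unique, and therefore homogeneous. Finally, $U|_W$ is subharmonic (or $-\infty$) and homogeneous of degree $2-\dim W$. Its restriction to the unit sphere of $W$ is then subharmonic on that sphere, hence constant.

For $p=2$ we follow the Liouville argument of [K] and [HL₂]. The function $M(u,r)=\sup_WM(u|_W,r)$ is increasing and convex in $\log r$. So $M(u_r,s)\to\Theta\log s$, where $\Theta$ is the limiting slope. By (F2), tangents exist and satisfy $M(U,s)=\Theta\log s$. On each $W-\{0\}$ the function $U-\Theta\log|x|$ is subharmonic (or $-\infty$) and bounded above, hence constant.

(b) Suppose the unit vector $\sigma$ lies in no $\mathbb G$-plane. Then ${\rm tr}((I-pP_\sigma)|_W)=p(1-|P_W\sigma|^2)$ has a positive minimum over $\mathbb G$. Apply Lemma A.1 with $A=I$. ∎

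## 5. The Sets of High Density.

Throughout this section $p>2$. The proof works equally for $\Theta=\Theta^M$ and $\Theta=\Theta^V$, and we write $\Psi$ for $M$ or $V$ accordingly. If strong uniqueness holds, the Structure Theorem is the discreteness theorem of [HL₁]. So we assume that it fails, and fix the resulting Hopf fibration, with $\mathbf K=\mathbf H$ or $\mathbf O$. A *line* means a $\mathbf K$-line or a translate of one.

Call an entire $F$-subharmonic function $U$ *homogeneous* if $U_r=U$ for all $r$. Such a function is a tangent, and $U\le0$. On each line through $0$ it equals $\theta K_p$, off the origin, for some $\theta\in[0,\infty]$.

Let $\mathbf B_R(a)$ denote the open ball. If $u\le0$ on $\mathbf B_R(a)$, then (F3) gives
$$\Psi(u,a,r)\le\Theta(u,a)\big(K_p(r)-K_p(R)\big),\qquad 0<r<R.\tag{5.1}$$

Let $L$ be a line through $0$. By (3.3), the matrices in $\mathcal B_\sigma$, for $\sigma\in L\cap S^{n-1}$, define a convex cone subequation $F_L$ on $L$. It has characteristic $p$. It is invariant under the stabilizer of $L$ in $G$, which is transitive on $L\cap S^{n-1}$. By mollification, the restriction of $u$ to $a+L$ is $F_L$-subharmonic or $\equiv-\infty$. Applying (5.1) on $a+L$, with $\Psi=M$, we get for $x\in L$ and $0<|x|<R$:
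$$u(a+x)\le\theta_L\big(1-(|x|/R)^{p-2}\big)K_p(x),\qquad \theta_L=\liminf_{L\ni y\to0}\frac{u(a+y)}{K_p(y)}.\tag{5.2}$$

**Lemma 5.1.** *If $u\le0$ on $\mathbf B_R(a)$ and $U$ is its tangent at $a$, then*
$$u(a+x)\le\big(1-(|x|/R)^{p-2}\big)U(x)\qquad\text{for }|x|<R.$$

**Proof.** The maximum of $r^{p-2}u(a+r\,\cdot)$ over $L\cap S^{n-1}$ tends to $-\theta_L$. By (F2), $-\theta_L$ is at most the constant value of $U$ on $L\cap S^{n-1}$. So $\theta_LK_p\le U$ on $L$, and (5.2) applies. ∎

For homogeneous $U$ put $\Sigma(U)=\{v:U(\cdot+v)=U\}$, and let $U^e$ denote the tangent to $U$ at $e\ne0$. The gain of a direction in (b) below is the usual step in Federer's dimension reduction; compare [C, §4].

**Lemma 5.2.** (a) *$\Sigma(U)$ is a linear subspace, and it contains the line through $0$ and any of its non-zero points.*

(b) *$\Sigma(U^e)\supset\Sigma(U)+\mathbf Re$, and $U\le U^e$.*

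**Proof.** (a) The set $\Sigma(U)$ is an additive group, stable under positive dilations, so it is a subspace. Let $v\in\Sigma(U)$ be a unit vector. Let $L$ be the line through $0$ and $v$, and $L'$ any line through $0$ orthogonal to $L$. Identify $L\oplus L'$ with $\mathbf K^2$ so that $v=(1,0)$.

For $z\ne0$ we have $U(q,z)=|z|^{2-p}\gamma(qz^{-1})$ for some function $\gamma$. Invariance under $v$ gives $\gamma(a+z^{-1})=\gamma(a)$ for all $a$ and all $z\ne0$, so $\gamma$ is constant. As $L'$ varies, we see that $U$ is invariant under translation by $L$ off $L$. By (F1) this holds everywhere.

(b) Put $U_{e,r}(x)=r^{p-2}U(e+rx)$. These functions are invariant under $\Sigma(U)$. Homogeneity gives $U_{e,r}(x+te)=U_{e,r/(1+rt)}(x)$ for small $r$. Letting $r\to0$ proves the inclusion. Lemma 5.1, with $R\to\infty$, gives $U(x)\le U^e(x-e)=U^e(x)$. ∎

The next lemma says that singularities of the tangent are already present in $u$, with no loss of density.

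**Lemma 5.3.** *Suppose $u\le0$ on $\mathbf B_1(0)$, with tangent $U$ at $0$. Then $\Theta(u,e)\ge\Theta(U,e)$ for $0<|e|<1$.*

**Proof.** Let $L$ be the line through $0$ and $e$. By Lemmas 5.1 and 5.2, $u\le(1-|x|^{p-2})U^e$, and $U^e$ is invariant under translation by $L$. Let $L'\perp L$ be a line through $0$, and write $(q,z)$ for points of $L\oplus L'$. There $U^e=\theta K_p(z)$ for $z\ne0$, with $\theta\in[0,\infty]$. Define
$$w(q,z)=\frac{u(q,z)}{K_p(z)}\quad(z\ne0),\qquad f(q)=\liminf_{(q',z)\to(q,0)}w(q',z)\quad(|q|<1).$$
Both functions are lower semi-continuous with values in $[0,\infty]$, and $f(0)\ge\theta$.

*Claim: $f(q)\ge f(0)$ for all $|q|<1$.*

Suppose not. For small $\epsilon>0$, the function $f+\epsilon/(1-|q|^2)$ then attains a finite minimum at some $q_0\ne0$. Put
$$\phi(q)=-\frac{\epsilon}{1-|q|^2}-|q-q_0|^2 .$$
Then $f-\phi$ has a strict minimum at $q_0$, and $\xi=D\phi(q_0)\ne0$.

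Fix $\tau,\delta>0$. Choose $(q_j,z_j)\to(q_0,0)$ with $w(q_j,z_j)\to f(q_0)$, and set
$$\lambda_j=\log(|z|/|z_j|),\qquad\psi_j=\phi(q)-\delta\lambda_j^2 .$$
Minimize $w-\psi_j$ over the set where $|\lambda_j|\le1$ and $q$ lies in a fixed small closed ball about $q_0$. Let $c_j$ be the minimum, attained at $x_j$. We have $\limsup c_j\le f(q_0)-\phi(q_0)$. By the definition of $f$ and the strictness of its minimum, $x_j\to(q_0,0)$ and $\lambda_j(x_j)\to0$. So $x_j$ is an interior minimum for large $j$.

Put $a=(q_0+\tau\xi,0)$ and $y_j=x_j-a$, so that $y_j\to(-\tau\xi,0)$. On the line through $a$ and $x_j$, the ratio $|z|/|x-a|$ is a positive constant. On this line, therefore, a positive multiple of $(\psi_j+c_j)K_p(x-a)$ touches $u$ from above at $x_j$.

Choose $B\in\mathcal B_{y_j/|y_j|}$. At $y_j$ we have
$$\langle B,D^2K_p\rangle=0,\qquad B\,DK_p=(2-p)K_p\,y_j/|y_j|^2,\qquad K_p<0 .$$
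The subsolution inequality on the line thus gives, at $x_j$,
$$\langle B,D^2\psi_j\rangle\le2(p-2)\frac{\langle D\psi_j,y_j\rangle}{|y_j|^2}.$$
On the line, $\lambda_j=\log|x-a|+{\rm const}$. Letting $j\to\infty$, we obtain
$$-p\,\|D^2\phi(q_0)\|-\frac{2\delta}{\tau^2|\xi|^2}\ \le\ -\frac{2(p-2)}{\tau}.$$
Let $\delta\to0$ and then $\tau\to0$. This is a contradiction, and the Claim is proved.

In particular $f(e)\ge\theta$. Apply (5.2), with $R=1-|e|$, to the lines through $e$ in $L\oplus L'$ other than $L$. This gives
$$u(e+x)\le\big(1-(|x|/R)^{p-2}\big)U^e(x)$$
on those lines. Varying $L'$, we get this for all $x\notin L$ with $|x|<R$. So the tangent to $u$ at $e$ is at most $U^e$. Hence $\Theta(u,e)\ge\Theta(U^e,0)=\Theta(U,e)$. ∎

Conversely, $u$ has no other points of high density near the origin.

**Lemma 5.4.** *Let $U$ be homogeneous. Let $u_j$ be $F$-subharmonic on $\mathbf B_1(0)$, with $u_j\to U$ in $L^1_{\rm loc}$ and $u_j\le(1-\epsilon_j)U$, where $\epsilon_j\to0$. If $x_j\in E_c(u_j)$ and $x_j\to0$, then $x_j\in E_c(U)$ for infinitely many $j$.*

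**Proof.** We use induction on the codimension of $\Sigma=\Sigma(U)$. Let $y_j$ be the orthogonal projection of $x_j$ onto $\Sigma$, and put $d_j=|x_j-y_j|$.

By (5.1), $\Psi(u_j,x_j,r)\le c(K_p(r)-K_p(\tfrac12))$ for large $j$ and $r<\tfrac12$. Passing to the limit gives $\Theta(U,0)\ge c$, so $\Sigma\subset E_c(U)$. This settles the case where $d_j=0$ infinitely often, and in particular the start of the induction.

Otherwise we may assume that $d_j>0$ and that $e_j=(x_j-y_j)/d_j$ converges to a unit vector $e\perp\Sigma$. Put
$$v_j(x)=d_j^{\,p-2}u_j(y_j+d_jx),\qquad\text{so that}\qquad v_j\le(1-\epsilon_j)U .$$
Let $\theta=\Theta^V(U,0)$. The mean $V(u_j,y_j,r)$ is convex in $K_p(r)$, and it tends to $\theta K_p(r)$ at $r=\frac14$ and $r=\frac12$. Hence, uniformly for $r<\frac14$,
$$V(u_j,y_j,r)\ge(\theta+o(1))K_p(r)-O(1).$$
Taking $r=Rd_j$ gives $\liminf V(v_j,0,R)\ge V(U,0,R)$ for every $R$. With the upper bound on $v_j$, this shows that $v_j\to U$ in $L^1_{\rm loc}(\mathbf R^n)$.

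Choose $s_j\to0$ so slowly that $x_j'=(e_j-e)/s_j\to0$ and
$$w_j(x)=s_j^{\,p-2}v_j(e+s_jx)\longrightarrow U^e\quad\text{in }L^1(\mathbf B_1(0)).$$
By Lemma 5.2, $w_j\le(1-\epsilon_j)U^e$, and $\Sigma(U^e)$ is strictly larger than $\Sigma$. Also $x_j'\in E_c(w_j)$. By induction, for infinitely many $j$,
$$c\le\Theta(U^e,x'_j)=\Theta(U^e,e_j)\le\Theta(U,e_j)=\Theta(U,x_j).\qquad∎$$

**Proof of the Structure Theorem.** We may assume $x_0=0$ and $u\le0$ on $\mathbf B_1(0)$. The densities of $u$ and $U$ agree at $0$, so Lemma 5.3 gives $E_c(U)\cap\mathbf B_1(0)\subset E_c(u)$.

Suppose there were points $x_j\to0$ in $E_c(u)-E_c(U)$. Put $r_j=|x_j|^{1/2}$. By Lemma 5.1, the functions $u_{r_j}$ and the points $x_j/r_j$ satisfy the hypotheses of Lemma 5.4. Since $E_c(U)$ is a cone, this is a contradiction. Thus $E_c(u)=E_c(U)$ near $0$.

We finish by showing, by induction on the codimension of $\Sigma=\Sigma(U)$, that $E_c(U)$ is a finite union of spaces $\Sigma(U')$ with $U'$ homogeneous. If $\Sigma=\mathbf R^n$, then $U=0$ and $E_c(U)$ is empty.

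Otherwise let $e\perp\Sigma$ be a unit vector. By the first part of the proof, $E_c(U)$ agrees near $e$ with $e+E_c(U^e)=E_c(U^e)$. Moreover $E_c(U^e)\subset E_c(U)$, since $U\le U^e$. Both sets are cones invariant under translation by $\Sigma$. By compactness of the unit sphere of $\Sigma^\perp$, the set $E_c(U)$ is the union of finitely many sets $E_c(U^e)$ and possibly $\Sigma$. The induction hypothesis and Lemma 5.2(a) complete the proof. ∎

## Appendix A. Examples with Inhomogeneous Tangents.

One would like the Homogeneity Theorem to hold for every ST-invariant cone subequation, or for every convex one having $K_p$ as a solution. Both statements are false.

**Lemma A.1.** *Let $F$ be any cone subequation, and let $p>1$ and $A>0$. Suppose $U=K_p(Ax)$ is $F$-subharmonic and $D^2U\in{\rm Int}\,F$ at some point $x_0\ne0$. Then some $F$-subharmonic function has a tangent which is not homogeneous.*

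**Proof.** Let $\psi\ge0$ be a non-zero smooth function supported in a small ball about $x_0$, whose dyadic dilates are disjoint. For small $\epsilon>0$, the function
$$u(x)=U(x)+\epsilon\sum_{j\in\mathbf Z}2^{j(p-2)}\psi(2^jx)$$
is $F$-subharmonic. It satisfies $u_{2^{-j}}=u$ for all $j$, up to a fixed constant if $p=2$. So it is a tangent to itself, and it is not homogeneous. ∎

In both examples $A={\rm diag}(1,\dots,1,a)$ with $0<a<1$, and $x_0=e_n$. We write $Q_y=A(I-pP_y)A$ for unit vectors $y$.

**Example A.2. (Without Convexity).** Let $n\ge3$ and $1<p<\infty$. Consider the ${\rm O}(n)$-invariant subequation
$$F=\{\lambda_{\min}+(p-1)\lambda_{\max}\ge0\}$$
from [HL₂, App. A], which has characteristic $p$. Testing on a unit vector orthogonal to $y$ and $e_n$ gives $\lambda_{\max}(Q_y)\ge1$. Since $I-pP_y\ge-(p-1)P_y$, we also have $\lambda_{\min}(Q_y)\ge-(p-1)|Ay|^2$. Hence $Q_y\in F$ for all $y$, and $Q_{e_n}\in{\rm Int}\,F$. By Lemma A.1, homogeneity fails. (Non-convex counterexamples to *strong* uniqueness are given in [HL₁, §13].)

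**Example A.3. (Without Symmetry).** Let $1<p<n-1$, put $b=(p-1)/(n-2)$, and choose $a$ with $b<a^2<1$. Define $F$ by the matrices $B=P_\sigma+bP_W$, where $\sigma$ is any unit vector and $W$ is any $(n-2)$-plane orthogonal to $\sigma$ and $e_n$. Then $F$ is convex, and $I-pP_\sigma\in\partial F$ for every $\sigma$. So $K_p$ is a solution off the origin.

The matrix $ABA$ has trace $s+p-1$ and largest eigenvalue $s=|A\sigma|^2\le1$. Therefore $\langle B,Q_y\rangle\ge(p-1)(1-s)\ge0$ for all $y$. At $y=e_n$,
$$\langle B,Q_{e_n}\rangle=p-\sigma_n^2\big(1+(p-1)a^2\big)\ge(p-1)(1-a^2)>0 .$$
By Lemma A.1, homogeneity fails again.

## REFERENCES

[AS] S. Armstrong, B. Sirakov and C. Smart, *Fundamental solutions of homogeneous fully nonlinear elliptic equations*, Comm. Pure Appl. Math. **64** (2011), 737–777.

[Bo] A. Borel, *Le plan projectif des octaves et les sphères comme espaces homogènes*, C. R. Acad. Sci. Paris **230** (1950), 1378–1380.

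[C] J. Chu, *Quantitative stratification of $F$-subharmonic functions*, arXiv:1610.09946.

[HL₁] F. R. Harvey and H. B. Lawson, Jr., *Tangents to subsolutions: existence and uniqueness, Part I*, Ann. Fac. Sci. Toulouse Math. (6) **27** (2018), 777–848. Theorem numbers refer to arXiv:1408.5797.

[HL₂] F. R. Harvey and H. B. Lawson, Jr., *Tangents to subsolutions: existence and uniqueness, II*, J. Geom. Anal. **27** (2017). arXiv:1408.5851.

[HL₃] F. R. Harvey and H. B. Lawson, Jr., *The equivalence of viscosity and distributional subsolutions for convex subequations – a strong Bellman principle*, Bull. Braz. Math. Soc. **44** (2013). arXiv:1301.4914.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[K] C. Kiselman, *Tangents of plurisubharmonic functions*, International Symposium in Memory of Hua Loo Keng, Vol. II, Springer, 1991, 157–167.

[MS] D. Montgomery and H. Samelson, *Transformation groups of spheres*, Ann. of Math. **44** (1943), 454–470.

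[N] H. Nuchi, *Hopf fibrations are characterized by being fiberwise homogeneous*, arXiv:1407.4549.

[S] Y.-T. Siu, *Analyticity of sets associated to Lelong numbers and the extension of closed positive currents*, Invent. Math. **27** (1974), 53–156.

[Y] H. Yamabe, *On an arcwise connected subgroup of a Lie group*, Osaka Math. J. **2** (1950), 13–14.

[Z] W. Ziller, *Homogeneous Einstein metrics on spheres and projective spaces*, Math. Ann. **259** (1982), 351–358.
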